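\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rto}{\nrightarrow}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\bu}{\bullet}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
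\newcommand{\CPd}{\mathcal{P}^{\dagger}}
\newcommand{\CHd}{\mathcal{H}^{\dagger}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\FB}{\mathfrak{B}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\FT}{\mathfrak{T}}
\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\Fy}{\mathfrak{y}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\hF}{\hat{F}}
\newcommand{\hK}{\hat{K}}
\newcommand{\hS}{\hat{S}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\QSet}{\Set/\CQ_0}
\newcommand{\QCat}{\CQ\text{-}\mathbf{Cat}}
\newcommand{\QRel}{\CQ\text{-}\mathbf{Rel}}
\newcommand{\QDist}{\CQ\text{-}\mathbf{Dist}}
\newcommand{\Ext}{\mathsf{ExtMnd}(\QSet)}
\newcommand{\WExt}{\mathsf{WExtMnd}(\QSet)}
\newcommand{\Mnd}{\mathsf{Mnd}(\QCat)}
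\newcommand{\ffY}{\mathsf{ffYMnd}(\QCat)}
\newcommand{\Col}{\mathsf{ColMnd}(\QCat)}

\title{Collages and the discrete coreflection of monads on $\QCat$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\CQ$ be a small quantaloid. Lai and Tholen showed that the laxly extended monads on $\Set/\mathrm{ob}\,\CQ$ are coreflective among those 2-monads on $\QCat$ which preserve the full fidelity of Yoneda functors. We determine the exact range of this theorem: an arbitrary 2-monad has a coreflection if, and only if, its action on the collages of $\CQ$-relations laxly preserves composition. For every non-trivial $\CQ$ this condition is strictly weaker than theirs, and some 2-monad violates it. When the composition axiom is omitted on the discrete side, the adjunction extends to all 2-monads. We also extend the double Hausdorff monad from completely distributive to arbitrary quantaloids, and we prove that the composite of the two Hausdorff functors carries a monad structure, of any kind, precisely when $\CQ$ is completely distributive.

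\medskip
\noindent\emph{Keywords:} quantaloid, $\CQ$-category, 2-monad, lax extension, collage, coreflection, Hausdorff monad, complete distributivity.

\noindent\emph{MSC:} 18D20, 18C15, 18A40, 06D10.
\end{abstract}

\section{Introduction}

A relation $r$ from a set $X$ to a set $Y$ can be realized inside a preordered set $Z$, by maps $f:X\to Z$ and $g:Y\to Z$ such that $x\,r\,y$ means $fx\leq gy$. Let $\CT$ be a locally monotone monad on preordered sets, and let $TX$ be the set underlying its value at the discretely ordered set $X$. Each realization of $r$ gives a relation from $TX$ to $TY$, obtained by comparing images in $\CT Z$. This offers an alternative to Barr's extension of $\Set$-monads by means of spans \cite{Barr}.

Two realizations are canonical. The first uses the powerset $PX$, with $\sy x=\{x\}$ and $\overleftarrow{r}y=\{x\mid x\,r\,y\}$, and gives
\[t\,(\overline{T}r)\,t'\iff \CT\sy(t)\leq\CT\overleftarrow{r}(t')\ \text{ in }\CT PX.\tag{$*$}\]
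The second uses the \emph{collage} $C_r$, that is, the disjoint union $X+Y$ with $x$ placed below $y$ when $x\,r\,y$. With the injections $i$ and $j$, it gives
\[t\,(\tT r)\,t'\iff \CT i(t)\leq\CT j(t')\ \text{ in }\CT C_r.\tag{$**$}\]
Both formulas make sense for categories enriched in a small quantaloid $\CQ$. Formula $(*)$ comes from \cite{ACT}, while $(**)$ was studied, over commutative quantales, by Worrell \cite{Worrell} and by B\'ilkov\'a, Kurz, Petri\c{s}an and Velebil \cite{BKPV}. They agree when $\CT$ preserves fully faithful functors.

In the opposite direction, a monad on $\QSet$ with a lax extension to $\QRel$ lifts to a 2-monad on $\QCat$, as Tholen \cite{Tholen} observed for quantales. Lai and Tholen \cite{LT} turned this into a full embedding
\[\Delta:\Ext\to\Mnd.\]
Their main theorem says that $(*)$ provides a right adjoint to $\Delta$ on the subcategory $\ffY$ of those 2-monads which send Yoneda functors to fully faithful functors. Later, Goncharov, Hofmann, Nora, Schr\"oder and Wild \cite{GHNSW-K} characterized the liftings of $\Set$-functors that arise from quantale-valued lax extensions, again in terms of the preservation of full fidelity. We know of no coreflection theorem that goes beyond this hypothesis.

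Here we decide for every 2-monad whether it has a coreflection. After fixing notation in Section 2, we show in Section 3 that $(**)$ always satisfies the axioms of a lax monad extension, with the possible exception of the inequality
\[\tT s\circ\tT r\leq\tT(s\circ r).\]
If that axiom is omitted, $\Delta$ extends to a left adjoint with codomain all of $\Mnd$ (Theorem \ref{adj}). Our main result, proved in Section 4, is that \emph{a 2-monad has a coreflection into $\Ext$ if, and only if, this inequality holds} (Theorem \ref{main}). For the necessity one must exclude coreflections carried by a different monad, or by a smaller extension. We do so with free monads on two operations, laxly extended so as to detect a single value of $\tT r$. The 2-monads satisfying the inequality thus form the largest full subcategory $\Col$ for which the coreflection theorem is true, and
\[\ffY\subsetneq\Col\subsetneq\Mnd\]
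for every non-trivial $\CQ$ (Corollary \ref{range}). The ultrametric reflection of metric spaces is one of the new examples; for it, $(*)$ does not give the coreflection.

Section 5 treats the second standing hypothesis of \cite{LT}. Assuming that the hom lattices of $\CQ$ are completely distributive, Lai and Tholen showed that the composite $\CH\CHd$ of the Hausdorff functors of \cite{ACT,Stubbe} is a submonad of the double presheaf monad. We extend this monad, with its flat lax extension, to every $\CQ$ (Theorem \ref{general}). A larger functor is unavoidable: without complete distributivity $\CH\CHd$ has no monad structure at all (Theorem \ref{nogo}). This may be compared with the theorem of Klin and Salamanca \cite{KS} on the iterated powerset functor, and with the theorem of Lai and Zhang \cite{LZ} that enriched complete distributivity implies the ordinary one only over completely distributive quantales.

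\section{Quantaloid-enriched categories and their monads}

We follow the conventions of \cite{LT}. Let $\CQ$ be a small quantaloid with object set $\CQ_0$ and internal homs $\swarrow,\searrow$. We call $\CQ$ \emph{non-trivial} if $1_p\neq\bot$ for some $p$; otherwise all its hom lattices are singletons. Sets and maps are taken over $\CQ_0$, and $X_q$ is the set of elements of $X$ of type $q$.

A $\CQ$-relation $r:X\rto Y$ has values $r(x,y)\in\CQ(|x|,|y|)$. In $\QRel$ one composes by $(s\circ r)(x,z)=\bv_y s(y,z)\circ r(x,y)$, the identities are $1^\circ_X$, and a map $f$ has a graph $f_\circ$ and a cograph $f^\circ$. For maps $f:X'\to X$ and $g:Y'\to Y$ we abbreviate
\[r(f,g):=g^\circ\circ r\circ f_\circ,\qquad\text{so that}\quad r(f,g)(x,y)=r(fx,gy).\]
A $\CQ$-category $Z$ is a set $oZ$ with a reflexive and transitive $\CQ$-relation $1^*_Z=Z(-,-)$. Its objects are preordered by putting $z\leq z'$ when $|z|=|z'|$ and $1_{|z|}\leq Z(z,z')$. Ordering $\CQ$-functors pointwise gives the 2-category $\QCat$. The discrete $\CQ$-category on $X$ is $dX=(X,1_X^\circ)$. A $\CQ$-functor $f:X\to Z$ induces the morphisms $f_*=Z(f,1)$ and $f^*=Z(1,f)$ of the quantaloid $\QDist$ of distributors. We write $\sy_X:X\to\CP X$ and $\sy^\dagger_X:X\to\CPd X$ for the Yoneda functors into the presheaf and copresheaf categories.

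A \emph{lax extension} of a monad $\bbS=(S,n,u)$ on $\QSet$ assigns monotonically to each $r:X\rto Y$ a $\CQ$-relation $\hS r:SX\rto SY$, such that
\begin{gather*}
\hS s\circ\hS r\leq\hS(s\circ r),\qquad (Sf)_\circ\leq\hS(f_\circ),\qquad (Sf)^\circ\leq\hS(f^\circ),\\
r\leq(\hS r)(u_X,u_Y),\qquad \hS\hS r\leq(\hS r)(n_X,n_Y).
\end{gather*}
It then satisfies the whiskering law (see \cite{HST} and \cite[Proposition 3.1]{LT})
\begin{equation}\label{whisker}
\hS(r(f,g))=(\hS r)(Sf,Sg).
\end{equation}
The morphisms $(\bbS,\hS)\to(\bbK,\hK)$ of the metacategory $\Ext$ are the monad morphisms $\lam$ with $\hS r\leq(\hK r)(\lam_X,\lam_Y)$ for all $r$. The 2-monads on $\QCat$ and their monad morphisms form $\Mnd$. The functor $\Delta$, called $\Delta'$ in \cite{LT}, sends $(\bbS,\hS)$ to the 2-monad $(X,a)\mapsto(SX,\hS a)$, with multiplication $n$ and unit $u$.

A 2-monad $\FT=(\CT,\sm,\se)$ on $\QCat$ has a \emph{discrete part} $\bbT=(T,m,e)$, the monad on $\QSet$ with $T=o\CT d$ induced by $d\dashv o$. A map $f:X\to Z$ from a set to a $\CQ$-category is the same as a $\CQ$-functor $dX\to Z$, and we denote the map underlying $\CT f$ by
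\[f^\bu:TX\to\CT Z.\]
With $\ep_Z:oZ\to Z$ the identity map, one has $e_X=\se_{dX}$ and $m_X=\sm_{dX}\cdot\ep^\bu_{\CT dX}$ as maps. For a $\CQ$-functor $h:Z\to Z'$ and a map of sets $g:X'\to X$, functoriality and naturality give
\begin{equation}\label{rules}
(h\cdot f\cdot g)^\bu=\CT h\cdot f^\bu\cdot Tg,\qquad f^\bu\cdot e_X=\se_Z\cdot f,\qquad f^\bu\cdot m_X=\sm_Z\cdot f^{\bu\bu}.
\end{equation}
A morphism $\kappa$ of 2-monads restricts to a morphism $o\kappa d$ of their discrete parts.

Finally we recall the following facts from \cite[Propositions 3.3, 4.1, 4.3, Corollary 4.2 and Theorem 4.4]{LT}. The 2-functor $\CT$ has a least lax extension to $\QDist$, given on a distributor $\phi$ from $X$ to $Y$ by
\[\overline{\CT}\phi=(\CT\overleftarrow{\phi})^*\circ(\CT\sy_X)_*,\qquad\text{where }\overleftarrow{\phi}y=\phi(-,y).\]
One says that $\FT$ lies in $\ffY$ if every $\CT\sy_X$ is fully faithful. This holds precisely when $\FT$ has a \emph{flat} (identity-preserving) lax extension, which must then be $\overline{\CT}$. In that case
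\begin{equation}\label{flat}
\overline{\CT}(g^*\circ f_*)=(\CT g)^*\circ(\CT f)_*
\end{equation}
for all $\CQ$-functors $f,g$ with a common codomain, so that $\CT$ preserves all fully faithful $\CQ$-functors. We write $\overline{T}$ for the restriction of $\overline{\CT}$ to $\CQ$-relations. The coreflection theorem \cite[Theorem 4.6]{LT} states that $\Delta$ embeds $\Ext$ fully and coreflectively into $\ffY$, with coreflector $\FT\mapsto(\bbT,\overline{T})$.

\section{From 2-monads on $\QCat$ to weakly extended monads on $\QSet$}

We first separate the composition axiom from the others. A \emph{weak extension} of a monad $\bbS=(S,n,u)$ on $\QSet$ assigns to each $r:X\rto Y$ a $\CQ$-relation $Rr:SX\rto SY$, such that
\begin{enumerate}[(W1)]
\item $r\leq s(f,g)$ implies $Rr\leq(Rs)(Sf,Sg)$;
\item $1^\circ_{SX}\leq R1^\circ_X$;
\item $r\leq(Rr)(u_X,u_Y)$ and $RRr\leq(Rr)(n_X,n_Y)$.
\end{enumerate}
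With morphisms defined as for lax extensions, we obtain the metacategory $\WExt$. Related weakenings of the notion of lax extension, for $\Set$-functors, are compared in \cite{GHNSW-R}.

\begin{lem}\label{weak}
The lax extensions of $\bbS$ are precisely the weak extensions $R$ with
\[Rs\circ Rr\leq R(s\circ r)\qquad\text{for all }r:X\rto Y,\ s:Y\rto Z.\tag{C}\]
\end{lem}

\begin{proof}
A lax extension satisfies (W1) by monotonicity and \eqref{whisker}, and the other conditions by definition. Conversely, (W1) implies monotonicity. For a map $f:X\to Y$ we have $1^\circ_X\leq f_\circ(1_X,f)$ and $1^\circ_X\leq f^\circ(f,1_X)$. Hence (W1) and (W2) give $1^\circ_{SX}\leq(Rf_\circ)(1_{SX},Sf)$ and $1^\circ_{SX}\leq(Rf^\circ)(Sf,1_{SX})$, which say that $(Sf)_\circ\leq R(f_\circ)$ and $(Sf)^\circ\leq R(f^\circ)$.
\end{proof}

The \emph{collage} $C_r$ of $r:X\rto Y$ is the $\CQ$-category on the set $X+Y$, with injections $i$ and $j$, defined by
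\[C_r(i,i)=1^\circ_X,\qquad C_r(j,j)=1^\circ_Y,\qquad C_r(i,j)=r,\qquad C_r(j,i)=\bot.\]
For any 2-monad $\FT$ on $\QCat$ we put
\[\tT r:=(\CT C_r)(i^\bu,j^\bu):TX\rto TY.\]

\begin{lem}\label{collage}
If $f:X\to Z$ and $g:Y\to Z$ are maps into a $\CQ$-category with $r\leq Z(f,g)$, then $\tT r\leq(\CT Z)(f^\bu,g^\bu)$.
\end{lem}

\begin{proof}
The hypothesis says that the map $h:C_r\to Z$ with $h\cdot i=f$ and $h\cdot j=g$ is a $\CQ$-functor. So $\CT h$ is one as well, and $\CT h\cdot i^\bu=f^\bu$, $\CT h\cdot j^\bu=g^\bu$.
\end{proof}

\begin{prop}\label{Gamma}
The assignments $\FT\mapsto(\bbT,\tT)$ and $\kappa\mapsto o\kappa d$ define a functor
\[\tG:\Mnd\to\WExt,\]
and $\tG\Delta$ is the inclusion of $\Ext$. If $\FT$ lies in $\ffY$, then $\tT=\overline{T}$.
\end{prop}

\begin{proof}
If $r\leq s(f,g)=C_s(i\cdot f,j\cdot g)$, then Lemma \ref{collage} gives
\[\tT r\leq(\CT C_s)(i^\bu\cdot Tf,j^\bu\cdot Tg)=(\tT s)(Tf,Tg),\]
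which is (W1). In the collage of $1^\circ_X$ we have $i\leq j$. Since $\CT$ is a 2-functor, $i^\bu\leq j^\bu$, which is (W2). For (W3), write $C=C_r$. By \eqref{rules},
\[r=C(i,j)\leq(\CT C)(\se_C\cdot i,\se_C\cdot j)=(\tT r)(e_X,e_Y).\]
Lemma \ref{collage}, applied to the equation $\tT r=(\CT C)(i^\bu,j^\bu)$, gives
\[\tT\tT r\leq(\CT\CT C)(i^{\bu\bu},j^{\bu\bu})\leq(\CT C)(\sm_C\cdot i^{\bu\bu},\sm_C\cdot j^{\bu\bu})=(\tT r)(m_X,m_Y).\]
For $\kappa:\FS\to\FT$ and $\lam=o\kappa d$, the $\CQ$-functor $\kappa_C$ satisfies $\kappa_C\cdot i^\bu=i^\bu\cdot\lam_X$ and $\kappa_C\cdot j^\bu=j^\bu\cdot\lam_Y$. Hence $\widetilde{S}r\leq(\tT r)(\lam_X,\lam_Y)$, and $\tG$ is a functor.

The 2-monad $\Delta(\bbS,\hS)$ has discrete part $\bbS$, with $f^\bu=Sf$. So $\widetilde{S}r=(\hS1^*_C)(Si,Sj)=\hS r$ by \eqref{whisker}. The last assertion is \eqref{flat} for $r=j^*\circ i_*$.
\end{proof}

To construct a left adjoint of $\tG$, call a monad $\CS$ on $\QCat$ a \emph{lifting} of $\bbS=(S,n,u)$ if $o\CS=So$ and its multiplication and unit have the underlying maps $n_{oZ}$ and $u_{oZ}$. Write $\CS\leq\CS'$ if $1^*_{\CS Z}\leq1^*_{\CS'Z}$ for all $Z$. The objectwise meet $\CS$ of any collection of liftings $\CS_k$ is a lifting. Indeed, the maps $Sh$ and $u_{oZ}$ clearly remain $\CQ$-functors. So does $n_{oZ}$, because the identity maps $\CS\CS Z\to\CS_k\CS Z\to\CS_k\CS_kZ$ are $\CQ$-functors for each $k$.

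\begin{lem}\label{lift}
Let $\FT$ be a 2-monad on $\QCat$. For a monad morphism $\lam:\bbS\to\bbT$ and a $\CQ$-category $Z$, put $\lam^Z=\ep_Z^\bu\cdot\lam_{oZ}:SoZ\to\CT Z$.
\begin{enumerate}[\rm(1)]
\item The structures $(\CT Z)(\lam^Z,\lam^Z)$ define a lifting $\CS^\lam$ of $\bbS$.
\item For a lifting $\CS$ of $\bbS$, the assignment $\kappa\mapsto o\kappa d$ is a bijection from the monad morphisms $\CS\to\FT$ to the monad morphisms $\lam:\bbS\to\bbT$ with $\CS\leq\CS^\lam$. Its inverse is given by $\kappa_Z=\lam^Z$.
\end{enumerate}
\end{lem}

\begin{proof}
For every map $f:X\to Z$, naturality of $\lam$ and \eqref{rules} give
\begin{equation}\label{lamZ}
\lam^Z\cdot Sf=f^\bu\cdot\lam_X.
\end{equation}
In particular $\lam^{Z'}\cdot Sh=\CT h\cdot\lam^Z$ for every $\CQ$-functor $h:Z\to Z'$. Also $\lam^Z\cdot u_{oZ}=\se_Z$. If $W$ is a $\CQ$-category on the set $SoZ$ for which $\lam^Z:W\to\CT Z$ is a $\CQ$-functor, then
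\begin{align*}
\lam^Z\cdot n_{oZ}&=\ep_Z^\bu\cdot m_{oZ}\cdot T\lam_{oZ}\cdot\lam_{oW}
=\sm_Z\cdot\ep_Z^{\bu\bu}\cdot T\lam_{oZ}\cdot\lam_{oW}\\
&=\sm_Z\cdot(\lam^Z\cdot\ep_W)^\bu\cdot\lam_{oW}=\sm_Z\cdot\CT\lam^Z\cdot\lam^W.
\end{align*}
With $W=\CS^\lam Z$, these three equations show that $Sh$, $u_{oZ}$ and $n_{oZ}$ are $\CQ$-functors for the structures in (1). With $W=\CS Z$, where $\CS\leq\CS^\lam$, they show that the $\CQ$-functors $\lam^Z$ form a monad morphism $\CS\to\FT$. Its restriction is $\lam$, since $\lam^{dX}=\lam_X$.

Conversely, let $\kappa:\CS\to\FT$ be a monad morphism and $\lam=o\kappa d$. Naturality at $\ep_Z:doZ\to Z$ gives $\kappa_Z=\lam^Z$. As $\kappa_Z$ is a $\CQ$-functor, $\CS\leq\CS^\lam$.
\end{proof}

\begin{thm}\label{adj}
The functor $\tG:\Mnd\to\WExt$ has a left adjoint whose restriction to $\Ext$ is $\Delta$.
\end{thm}

\begin{proof}
Given $(\bbS,R)$, let $\CS$ be the meet of all liftings $\CS'$ of $\bbS$ with $R1^*_Z\leq1^*_{\CS'Z}$ for every $Z$. It is the least such lifting, and it equals $\Delta(\bbS,R)$ when $R$ is a lax extension. It is a 2-monad: $f\leq g:Z\to Z'$ means $1^\circ_{oZ}\leq1^*_{Z'}(f,g)$, and then $Sf\leq Sg$ by (W1) and (W2).

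For a monad morphism $\lam:\bbS\to\bbT$, minimality of $\CS$ shows that $\CS\leq\CS^\lam$ if, and only if,
\begin{equation}\label{cond}
R1^*_Z\leq(\CT Z)(\lam^Z,\lam^Z)\qquad\text{for all }Z.
\end{equation}
If \eqref{cond} holds, then (W1) and \eqref{lamZ} give, with $C=C_r$,
\[Rr\leq(R1^*_C)(Si,Sj)\leq(\CT C)(i^\bu\cdot\lam_X,j^\bu\cdot\lam_Y)=(\tT r)(\lam_X,\lam_Y).\]
So $\lam$ is a morphism $(\bbS,R)\to\tG\FT$. Conversely, every such morphism satisfies \eqref{cond}, since $\tT1^*_Z\leq(\CT Z)(\ep_Z^\bu,\ep_Z^\bu)$ by Lemma \ref{collage}. By Lemma \ref{lift}, $\kappa\mapsto o\kappa d$ is therefore a bijection from the morphisms $\CS\to\FT$ to the morphisms $(\bbS,R)\to\tG\FT$, and it is natural in $\FT$. The resulting left adjoint agrees with $\Delta$ on morphisms too, as $o(\Delta\lam)d=\lam$.
\end{proof}

\section{The discrete coreflection of a 2-monad on $\QCat$}

A \emph{coreflection} of a 2-monad $\FT$ is a universal morphism $\Delta(\bbK,\hK)\to\FT$ with $(\bbK,\hK)$ in $\Ext$. To decide when it exists, we construct enough laxly extended monads to detect all values of a weak extension.

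Fix a $\CQ$-relation $r:A_0\rto A_1$ and a morphism $v:p_0\to p_1$ in $\CQ$. Let $\bbF=(F,\mu,\eta)$ be the free monad on two operations $\omega_\alpha$ ($\alpha=0,1$), of arity $A_\alpha$ and output type $p_\alpha$. Thus $FX$ consists of the well-founded terms formed by two rules: each $x\in X$ is a term of type $|x|$, and each map $f:A_\alpha\to FX$ gives a term $\omega_\alpha(f)$ of type $p_\alpha$. The terms form a set, since their construction stops at any regular cardinal exceeding the sizes of $A_0$ and $A_1$. The unit $\eta$ inserts variables, and $\mu$ is substitution.

We use the standard universal property of $\bbF$. For a monad $\bbS=(S,n,u)$ and elements $t_\alpha\in(SA_\alpha)_{p_\alpha}$, there is exactly one monad morphism $\lam:\bbF\to\bbS$ with $\lam_{A_\alpha}(\omega_\alpha(\eta_{A_\alpha}))=t_\alpha$ for $\alpha=0,1$. It is given recursively by
\begin{equation}\label{rec}
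\lam_X(x)=u_X(x),\qquad \lam_X(\omega_\alpha(f))=n_X\cdot S(\lam_X\cdot f)(t_\alpha).
\end{equation}

Put $r_{01}=r$, $v_{01}=v$, $r_{\alpha\alpha}=1^\circ_{A_\alpha}$ and $v_{\alpha\alpha}=1_{p_\alpha}$. For $\alpha\leq\beta\leq\gamma$ we then have
\begin{equation}\label{cocycle}
r_{\beta\gamma}\circ r_{\alpha\beta}=r_{\alpha\gamma},\qquad v_{\beta\gamma}\circ v_{\alpha\beta}=v_{\alpha\gamma}.
\end{equation}
For $\rho:X\rto Y$ define $\hF\rho:FX\rto FY$ by recursion on the first argument:
\begin{align*}
\hF\rho(x,y)&=\rho(x,y)&&\text{for variables $x$ and $y$},\\
\hF\rho(\omega_\alpha(f),\omega_\beta(g))&=v_{\alpha\beta}&&\text{if }\alpha\leq\beta\text{ and }r_{\alpha\beta}\leq(\hF\rho)(f,g),
\end{align*}
with value $\bot$ in all other cases.

\begin{prop}\label{test}
$\hF$ is a lax extension of $\bbF$. For every weakly extended monad $(\bbS,R)$, the morphisms $(\bbF,\hF)\to(\bbS,R)$ correspond bijectively, via \eqref{rec}, to the pairs
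\[(t_0,t_1)\in(SA_0)_{p_0}\times(SA_1)_{p_1}\qquad\text{with}\quad v\leq Rr(t_0,t_1).\]
\end{prop}

\begin{proof}
We check the conditions of Lemma \ref{weak} by induction on the first term. They are immediate for variables, and the first half of (W3) holds by definition. Since values $\bot$ need no attention, only the second clause of the definition of $\hF$ remains to be considered.

(W1) Let $\rho\leq\sigma(h,k)$. If $r_{\alpha\beta}\leq(\hF\rho)(f,g)$, then $r_{\alpha\beta}\leq(\hF\sigma)(Fh\cdot f,Fk\cdot g)$ by induction. So $\hF\sigma$ takes the value $v_{\alpha\beta}$ at the images of $\omega_\alpha(f)$ and $\omega_\beta(g)$.

(W2) By induction $1^\circ_{A_\alpha}\leq(\hF1^\circ_X)(f,f)$, so that $\hF1^\circ_X(\omega_\alpha(f),\omega_\alpha(f))=1_{p_\alpha}$.

(W3) If $r_{\alpha\beta}\leq(\hF\hF\rho)(f,g)$, then $r_{\alpha\beta}\leq(\hF\rho)(\mu_X\cdot f,\mu_Y\cdot g)$ by induction. Now use $\mu_X(\omega_\alpha(f))=\omega_\alpha(\mu_X\cdot f)$ and the same equation for $g$.

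(C) Let $\alpha\leq\beta\leq\gamma$, with $r_{\alpha\beta}\leq(\hF\rho)(f,g)$ and $r_{\beta\gamma}\leq(\hF\sigma)(g,h)$. By \eqref{cocycle} and induction,
\[r_{\alpha\gamma}\leq(\hF\sigma)(g,h)\circ(\hF\rho)(f,g)\leq(\hF(\sigma\circ\rho))(f,h).\]
Hence $\hF(\sigma\circ\rho)(\omega_\alpha(f),\omega_\gamma(h))=v_{\alpha\gamma}=v_{\beta\gamma}\circ v_{\alpha\beta}$.

Now let $\lam:\bbF\to\bbS$ correspond to $(t_0,t_1)$. We have $\hF r(\omega_0(\eta_{A_0}),\omega_1(\eta_{A_1}))=v$, so that $v\leq Rr(t_0,t_1)$ if $\lam$ is a morphism of weak extensions. Conversely, assume this inequality. Together with (W2) it gives $v_{\alpha\beta}\leq Rr_{\alpha\beta}(t_\alpha,t_\beta)$ whenever $\alpha\leq\beta$. We prove $\hF\rho\leq(R\rho)(\lam_X,\lam_Y)$ by induction. For variables this is (W3). If $r_{\alpha\beta}\leq(\hF\rho)(f,g)$, then $r_{\alpha\beta}\leq(R\rho)(\lam_X\cdot f,\lam_Y\cdot g)$ by induction, and (W1), (W3) and \eqref{rec} yield
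\begin{align*}
v_{\alpha\beta}\leq Rr_{\alpha\beta}(t_\alpha,t_\beta)
&\leq RR\rho\big(S(\lam_X\cdot f)(t_\alpha),\,S(\lam_Y\cdot g)(t_\beta)\big)\\
&\leq R\rho\big(\lam_X(\omega_\alpha(f)),\,\lam_Y(\omega_\beta(g))\big).\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{main}
For a small quantaloid $\CQ$ and a 2-monad $\FT$ on $\QCat$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\FT$ has a coreflection into $\Ext$;
\item $\tT s\circ\tT r\leq\tT(s\circ r)$ for all composable $\CQ$-relations $r,s$;
\item $\tT$ is a lax extension of the monad $\bbT$.
\end{enumerate}
The coreflection is then $(\bbT,\tT)$, and its counit has the components $\ep_Z^\bu:(ToZ,\tT1^*_Z)\to\CT Z$.
\end{thm}

\begin{proof}
The equivalence of (ii) and (iii) follows from Lemma \ref{weak} and Proposition \ref{Gamma}. By Theorem \ref{adj}, a coreflection of $\FT$ amounts to a laxly extended monad $(\bbK,\hK)$ and a morphism
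\[\pi:(\bbK,\hK)\to(\bbT,\tT)\]
through which every morphism from a laxly extended monad to $(\bbT,\tT)$ factors uniquely. Under (iii) the identity is such a morphism, and Lemma \ref{lift} gives the stated counit.

Conversely, suppose that $\pi$ exists. Apply its universal property to the monad $(\bbF,\hF)$ associated with $r:X\rto Y$ and $v:p\to q$. By Proposition \ref{test}, $\pi_X\times\pi_Y$ restricts to a bijection
\begin{equation}\label{bij}
\begin{split}
&\{(k,k')\in(KX)_p\times(KY)_q\mid v\leq\hK r(k,k')\}\\
&\qquad\longrightarrow\{(t,t')\in(TX)_p\times(TY)_q\mid v\leq\tT r(t,t')\}.
\end{split}
\end{equation}
Taking $r=1^\circ_X$, $p=q$ and $v=\bot$, we see that $\pi_X$ is bijective on the elements of each type. Now let $r$, $k$ and $k'$ be arbitrary, and take $v=\tT r(\pi_Xk,\pi_Yk')$. The pair $(\pi_Xk,\pi_Yk')$ lies in the codomain of \eqref{bij}, and its only possible preimage is $(k,k')$. Hence $\tT r(\pi_Xk,\pi_Yk')\leq\hK r(k,k')$. The reverse inequality holds since $\pi$ is a morphism. Thus $\pi$ is an isomorphism of weakly extended monads, and $\tT$ inherits (C) from $\hK$.
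\end{proof}

Let $\Col$ be the full subcategory of $\Mnd$ defined by these conditions. It contains $\ffY$ by Proposition \ref{Gamma}, since $\overline{T}$ satisfies (C). Here is a familiar monad that is covered only by the new theorem.

\begin{exmp}\label{ultra}
Let $\CQ=([0,\infty],\geq,+,0)$, and let $\CT(X,a)=(X,a')$ be the reflection into generalized ultrametric spaces:
\[a'(x,y)=\inf\Big\{\max_{0\leq k<n}a(x_k,x_{k+1})\ \Big|\ n\geq1,\ x_0=x,\ x_n=y\Big\}.\]
This is an idempotent 2-monad whose discrete part is the identity monad. It does not lie in $\ffY$, because it fixes the subspace $\{0,1\}$ of $[0,1]$ while making all distances in $[0,1]$ zero. Every collage is already ultrametric, so $\tT r=r$. Hence $\FT$ has a coreflection, namely the identity monad with its identity extension.

The presheaf formula gives a different result. Let $\sigma_t\in\CP dX$ have the value $t$ at $x$ and $\infty$ elsewhere. If $r(x,y)$ is finite, the $\sigma_t$ with $0\leq t\leq r(x,y)$ lead from $\sy x$ to $\overleftarrow{r}y$ in arbitrarily small steps. Thus $\overline{T}r(x,y)=0$ whenever $r(x,y)<\infty$.
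\end{exmp}

In the next two examples $\CQ$ is any non-trivial quantaloid, and we fix $p$ with $1_p\neq\bot$. Preordered sets and ordinary relations are regarded as $\CQ$-categories and $\CQ$-relations whose elements have type $p$ and whose values are $1_p$ or $\bot$.

\begin{exmp}\label{larger}
For a $\CQ$-category $X$, let $GX$ consist of a symbol $\star$ and all pairs of elements of $X_p$ that have a common lower bound. Call $w\in GX$ \emph{bounded} if $w=\star$ or $w$ is a pair with a common upper bound. Put $w\sqsubseteq w'$ if $w$ is bounded, or if $w$ and $w'$ are pairs with $w\leq w'$ componentwise. This is a preorder, since a pair lying componentwise below a bounded pair is bounded. Acting componentwise and fixing $\star$, the construction $G$ is a 2-functor, and so is the coproduct
\[\CT X=X+GX.\]
Let $\se_X$ be the first injection. Let $\sm_X:\CT X+G\CT X\to\CT X$ be the identity on the first summand. On the second summand, let it keep the pairs lying in $X$ and send everything else to $\star$. Comparable elements of $\CT X$ lie in the same summand, so $\sm_X$ is a well-defined $\CQ$-functor. Naturality and the unit laws are immediate. Both sides of the associative law restrict to $\sm_X$ on the summand $\CT\CT X$. On $G\CT\CT X$, both keep the pairs lying in $X$ and send the rest to $\star$. So $\FT$ is a 2-monad.

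All elements of $GdX$ are bounded. Hence $\tT r$ equals $r$ on $X\times Y$, is constantly $1_p$ on $GdX\times GdY$, and is $\bot$ elsewhere. Thus (C) holds. On the other hand, let $V$ be the poset with $0<1$ and $0<2$, and let $V'$ be $V$ with a top element adjoined. Then $(1,2)\sqsubseteq\star$ holds in $GV'$ but not in $GV$. So $\CT$ does not preserve full fidelity, and $\FT$ lies in $\Col$ but not in $\ffY$.
\end{exmp}

\begin{exmp}\label{none}
The $\CQ$-categories whose underlying preorder is symmetric are closed under initial structures over $\QSet$. They are therefore reflective, and the reflection $\CT$ is a 2-monad that leaves underlying sets and maps unchanged. On a preordered set it forms the generated equivalence relation, a lifting also considered in \cite{GHNSW-K}.

Let $r=\{(x,y'),(x',y'),(x',y)\}$, a relation from $\{x,x'\}$ to $\{y,y'\}$. Its collage is connected, so $\tT r(x,y)=1_p$. If $f$ and $g$ are the inclusions of $\{x\}$ and $\{y\}$, then $r(f,g)=\bot$ has a discrete collage, so $\tT(r(f,g))=\bot$. Thus $\tT$ violates \eqref{whisker}, and $\FT$ has no coreflection. In particular, the collage formula does not always give a lax functor, although a passing remark in the introduction of \cite{BKPV} might suggest so.
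\end{exmp}

\begin{cor}\label{range}
$\Delta$ embeds $\Ext$ fully and coreflectively into $\Col$, and $\Col$ is the largest full subcategory of $\Mnd$ with this property. If $\CQ$ is non-trivial, then
\[\ffY\subsetneq\Col\subsetneq\Mnd.\]
In particular, $\Delta:\Ext\to\Mnd$ has a right adjoint if, and only if, $\CQ$ is trivial.
\end{cor}

\begin{proof}
Since $\tG\Delta$ is the inclusion, $\Delta$ takes values in $\Col$ and, by Theorem \ref{adj}, is full and faithful. Coreflectivity and maximality follow from Theorem \ref{main}. The inclusions are strict by Examples \ref{larger} and \ref{none}. For trivial $\CQ$, any two parallel $\CQ$-relations coincide, so (C) always holds.
\end{proof}

\begin{rem}
(1) By Proposition \ref{Gamma}, the restriction of this coreflection to $\ffY$ is the one of \cite[Theorem 4.6]{LT}.

(2) In \cite[Theorem 3.7]{LT}, $\Delta$ is also regarded as an embedding into the metacategory of 2-monads with a chosen lax extension to $\QDist$, where $\FS=\Delta(\bbS,\hS)$ carries its flat extension $\overline{\CS}$. For an object $(\FT,\hat{\CT})$ of that metacategory, every monad morphism $\kappa:\FS\to\FT$ respects the extensions, because
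\[\overline{\CS}\phi\leq(\kappa_{\CP X}\cdot\CS\overleftarrow{\phi})^*\circ(\kappa_{\CP X}\cdot\CS\sy_X)_*
=\kappa_Y^*\circ\overline{\CT}\phi\circ(\kappa_X)_*\leq\kappa_Y^*\circ\hat{\CT}\phi\circ(\kappa_X)_*.\]
So $(\FT,\hat{\CT})$ has a coreflection precisely when $\FT$ lies in $\Col$, whatever $\hat{\CT}$ may be.
\end{rem}

\section{The double Hausdorff monads and complete distributivity}

An object $\Sigma$ of type $q$ in $\CP\CPd X$ assigns a morphism $\Sigma(\phi):|\phi|\to q$ to each copresheaf $\phi$ on $X$. The objects of a fixed type are closed under pointwise joins and meets. The double presheaf 2-monad $(\CP\CPd,\Fs,\Fy)$ (see \cite{LST}) lies in $\ffY$, by \cite[Proposition 5.1]{LT}. For $f:X\to Y$, restriction along $f$ is left adjoint to $\CPd f$. With the Yoneda lemma, the monad structure therefore takes the form
\begin{equation}\label{PP}
\CP\CPd f(\Sigma)(\psi)=\Sigma(\psi\cdot f),\qquad \Fy_X(x)(\phi)=\phi(x),\qquad \Fs_X(\Xi)(\phi)=\Xi\big(\Sigma\mapsto\Sigma(\phi)\big).
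\end{equation}
By a sub-2-monad we mean one that is given by full subcategories.

The Hausdorff categories $\CH X\subseteq\CP X$ and $\CHd X\subseteq\CPd X$ are the full subcategories whose objects of type $q$ are the \emph{conical} (co)presheaves $\bv_{x\in B}X(-,x)$ and $\tau_B=\bv_{x\in B}X(x,-)$, with $B\subseteq X_q$. Put $\CK=\CH\CHd$. Since $\CPd X(\phi,\tau_B)=\bw_{x\in B}\phi(x)$, the objects of type $q$ in $\CK X$ are the presheaves $[\FB]$ on $\CHd X$ given by
\begin{equation}\label{dnf}
[\FB](\phi)=\bv_{B\in\FB}\bw_{x\in B}\phi(x),
\end{equation}
where $\FB$ is a set of subsets of $X_q$. They are ordered pointwise, and $\CK f[\FB]=[\{f(B)\mid B\in\FB\}]$. Reading \eqref{dnf} for all $\phi\in\CPd X$ embeds $\CK X$ naturally as a full subcategory of $\CP\CPd X$, with $\Fy_X(x)=[\{\{x\}\}]$.

One calls $\CQ$ \emph{completely distributive} if all its hom lattices are. Under that hypothesis $\CK$ is a sub-2-monad of $\CP\CPd$, the double Hausdorff monad of \cite[Theorem 5.8]{LT}. For arbitrary $\CQ$ we allow joins and meets to alternate freely. Let $\CD X$ be the least full subcategory of $\CP\CPd X$ that contains all $\Fy_X(x)$ and is closed, in each type, under arbitrary pointwise joins and meets, including the empty ones.

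\begin{thm}\label{general}
For every small quantaloid $\CQ$, $\CD$ is the least sub-2-monad of $\CP\CPd$ containing $\CH\CHd$, and it has a unique flat lax extension to $\QDist$. If $\CQ$ is completely distributive, then $\CD=\CH\CHd$.
\end{thm}

\begin{proof}
By \eqref{PP}, $\CP\CPd f$ preserves pointwise joins and meets and sends $\Fy_X(x)$ to $\Fy_Y(fx)$. So it maps $\CD X$ into $\CD Y$. Likewise, the composite
\[\CP\CPd\CD X\longrightarrow\CP\CPd\CP\CPd X\xrightarrow{\ \Fs_X\ }\CP\CPd X\]
preserves pointwise joins and meets and sends $\Fy_{\CD X}(\Sigma)$ to $\Sigma$. So it maps $\CD\CD X$ into $\CD X$. Thus $\CD$ is a sub-2-monad, and it contains $\CK$ by \eqref{dnf}.

Let $\CE$ be any sub-2-monad containing $\CK$, and let $B\subseteq(\CE X)_q$. The multiplication sends the objects $[\{B\}]$ and $[\{\{\Sigma\}\mid\Sigma\in B\}]$ of $\CK\CE X\subseteq\CE\CE X$ to the pointwise meet and join of $B$. Hence $\CD X\subseteq\CE X$.

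As $\CD f$ is a restriction of $\CP\CPd f$ to full subcategories, $\CD$ preserves full fidelity, and so it has a unique flat lax extension. Finally, $\CK X$ is always closed under joins. For completely distributive $\CQ$ it is closed under meets as well, since then
\[\bw_{k}[\FB_k]=\Big[\Big\{\bigcup_k B_k\ \Big|\ (B_k)\in\prod_k\FB_k\Big\}\Big].\qedhere\]
\end{proof}

\begin{rem}
Copresheaves on $C_r$ are pairs $(\phi,\psi)$ of copresheaves on $dX$ and $dY$, of equal type, with $r\circ\phi\leq\psi$. Every $\Sigma'\in\CD dY$ is monotone for the pointwise order. By \eqref{PP}, the coreflection of $\CD$ therefore carries the lax extension
\[\widetilde{D}r(\Sigma,\Sigma')=\bw_{\phi\in\CPd dX}\Sigma'(r\circ\phi)\swarrow\Sigma(\phi),\]
which has the form of a Kantorovich extension \cite{GHNSW-K}.
\end{rem}

One might hope that $\CK$ itself remains a monad for more general $\CQ$, perhaps with a multiplication unrelated to $\Fs$. A single unit law is enough to rule this out.

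\begin{lem}\label{meets}
Let $\eta:1\to\CK$ and $\mu:\CK\CK\to\CK$ be natural transformations with $\mu\cdot\eta\CK=1$. Then $\eta=\Fy$. For every $B\subseteq(\CK X)_q$, the presheaf $\mu_X[\{B\}]$ on $\CHd X$ is the pointwise meet of $B$, and every $\CK f$ preserves these meets.
\end{lem}

\begin{proof}
Let $\{q\}$ be the discrete $\CQ$-category with one object, of type $q$. Then $\eta_{\{q\}}(q)$ is one of $[\emptyset]$, $[\{\emptyset\}]$ and $[\{\{q\}\}]$. In the third case, naturality gives $\eta_X(x)=\Fy_X(x)$ for all $X$ and $x\in X_q$. In the first two cases, naturality makes every $\eta_X$ constant on $X_q$. Since $\eta_{\CK X}$ is injective, $(\CK X)_q$ is then a singleton, and again $\eta_X(x)=\Fy_X(x)$.

Put $Y=\CK X$ and $M=\mu_X[\{B\}]$. For $\Sigma\in B$ we have $[\{B\}]\leq\Fy_Y(\Sigma)$, and so $M\leq\Sigma$. Conversely, let $\phi\in\CHd X$ and $z=\CHd X(-,\phi)\in Y$. The Yoneda lemma and the $\CQ$-functoriality of $\mu_X$ give
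\[\bw_{\Sigma\in B}\Sigma(\phi)=\bw_{\Sigma\in B}Y(z,\Sigma)=\CK Y(\Fy_Y(z),[\{B\}])\leq Y(z,M)=M(\phi).\]
Thus $M$ is the pointwise meet of $B$. Its preservation by $\CK f$ follows from the naturality of $\mu$.
\end{proof}

\begin{thm}\label{nogo}
For a small quantaloid $\CQ$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\CQ$ is completely distributive;
\item $\CH\CHd=\CD$;
\item the functor $\CK=\CH\CHd$ carries a monad structure;
\item there are natural transformations $\eta:1\to\CK$ and $\mu:\CK\CK\to\CK$ with $\mu\cdot\eta\CK=1$.
\end{enumerate}
The pair $(\eta,\mu)$ is then unique. Likewise, $\CHd\CH$ carries a monad structure if, and only if, $\CQ$ is completely distributive, and that structure is unique.
\end{thm}

\begin{proof}
Theorem \ref{general} gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is trivial.

(iv)$\Rightarrow$(i): Let $v_{kl}\in\CQ(p,q)$ be given, for $k\in I$ and $l\in J_k$. We may assume $1_q\neq\bot$, as otherwise $\CQ(p,q)$ is a singleton. Let $X$ be the discrete $\CQ$-category of all pairs $(k,l)$, each of type $q$. Let $C$ be the collage of the $\CQ$-relation $\{p\}\rto X$ with values $v_{kl}$, and $j:X\to C$ the injection. Put
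\[\Sigma_k=[\{\{(k,l)\}\mid l\in J_k\}]\in\CK X.\]
By Lemma \ref{meets}, the pointwise meet of the $\Sigma_k$ on $\CHd X$ has the form $[\FB]$. For $B\in\FB$ and $k\in I$ we get
\[1_q\leq[\FB](\tau_B)\leq\Sigma_k(\tau_B)=\bv_{l\in J_k}\tau_B(k,l).\]
As $X$ is discrete, $\tau_B$ has value $\bot$ outside $B$. So each $B\in\FB$ contains a pair $(k,c(k))$ for every $k\in I$. By Lemma \ref{meets} again, $\CK j[\FB]$ is the pointwise meet of the $\CK j(\Sigma_k)$. Evaluating at the conical copresheaf $C(p,-)$ yields
\[\bw_{k\in I}\bv_{l\in J_k}v_{kl}=\bv_{B\in\FB}\ \bw_{(k,l)\in B}v_{kl}\leq\bv_{c\in\prod_kJ_k}\ \bw_{k\in I}v_{k\,c(k)}.\]
The reverse inequality always holds, so $\CQ(p,q)$ is completely distributive.

For uniqueness, we know that $\eta=\Fy$. Let $Y=\CK X$ and $[\FB]\in\CK Y$. For $B\in\FB$, the inequality $[\{B\}]\leq[\FB]$ gives $\bw B\leq\mu_X[\FB]$. For each choice function $c\in\prod_{B\in\FB}B$ we have $[\FB]\leq\Fy_Y(\bv_Bc(B))$, and hence $\mu_X[\FB]\leq\bv_Bc(B)$. Thus
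\[\bv_{B\in\FB}\bw B\ \leq\ \mu_X[\FB]\ \leq\ \bw_c\bv_{B\in\FB}c(B).\]
The outer terms agree, since complete distributivity is self-dual \cite{Raney}. This determines $\mu$.

Finally, $X\mapsto X^{\mathrm{op}}$ is an isomorphism from the category $\QCat$ to $\CQ^{\mathrm{op}}\text{-}\mathbf{Cat}$ that interchanges $\CH$ and $\CHd$. As $\CQ$ and $\CQ^{\mathrm{op}}$ have the same hom lattices, the assertion about $\CHd\CH$ follows.
\end{proof}

The same duality turns Theorem \ref{general} into the construction, for every $\CQ$, of a least sub-2-monad of $\CPd\CP$ containing $\CHd\CH$. It preserves full fidelity, and so it too has a unique flat lax extension.

\begin{thebibliography}{99}

\bibitem{ACT}
A.~Akhvlediani, M.~M. Clementino, and W.~Tholen.
On the categorical meaning of Hausdorff and Gromov distances, I.
\emph{Topology and its Applications}, 157:1275--1295, 2010.

\bibitem{Barr}
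M.~Barr.
Relational algebras.
\emph{Lecture Notes in Mathematics}, 137:39--55. Springer, 1970.

\bibitem{BKPV}
M.~B\'ilkov\'a, A.~Kurz, D.~Petri\c{s}an, and J.~Velebil.
Relation lifting, with an application to the many-valued cover modality.
\emph{Logical Methods in Computer Science}, 9(4:8):1--48, 2013.

\bibitem{GHNSW-K}
S.~Goncharov, D.~Hofmann, P.~Nora, L.~Schr\"oder, and P.~Wild.
Kantorovich functors and characteristic logics for behavioural distances.
arXiv:2202.07069, 2022.

\bibitem{GHNSW-R}
S.~Goncharov, D.~Hofmann, P.~Nora, L.~Schr\"oder, and P.~Wild.
Relators and notions of simulation revisited.
arXiv:2502.01790, 2025.

\bibitem{HST}
D.~Hofmann, G.~J. Seal, and W.~Tholen, editors.
\emph{Monoidal Topology: A Categorical Approach to Order, Metric, and Topology}.
Cambridge University Press, 2014.

\bibitem{KS}
B.~Klin and J.~Salamanca.
Iterated covariant powerset is not a monad.
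\emph{Electronic Notes in Theoretical Computer Science}, 341:261--276, 2018.

\bibitem{LST}
H.~Lai, L.~Shen, and W.~Tholen.
Lax distributive laws for topology, II.
\emph{Theory and Applications of Categories}, 32:736--768, 2017.

\bibitem{LT}
H.~Lai and W.~Tholen.
Monads on $\QCat$ and their lax extensions to $\QDist$.
arXiv:1609.03214, 2016. (Numbered references are to this version.)

\bibitem{LZ}
H.~Lai and D.~Zhang.
Many-valued complete distributivity.
arXiv:math/0603590, 2006.

\bibitem{Raney}
G.~N. Raney.
Completely distributive complete lattices.
\emph{Proceedings of the American Mathematical Society}, 3:677--680, 1952.

\bibitem{Stubbe}
I.~Stubbe.
`Hausdorff distance' via conical cocompletion.
\emph{Cahiers de Topologie et G\'eom\'etrie Diff\'erentielle Cat\'egoriques}, 51:51--76, 2010.

\bibitem{Tholen}
W.~Tholen.
Ordered topological structures.
\emph{Topology and its Applications}, 156:2148--2157, 2009.

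\bibitem{Worrell}
J.~Worrell.
Coinduction for recursive data types: partial orders, metric spaces and $\Omega$-categories.
\emph{Electronic Notes in Theoretical Computer Science}, 33:337--356, 2000.

\end{thebibliography}
\end{document}
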